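\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hh}{\mathbb H}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\trop}{\operatorname{trop}}

\title{Dual Complexes of Compact Complex\\ Log Calabi--Yau Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which spaces occur as dual complexes of log Calabi--Yau pairs
on compact complex manifolds, with no K\"ahler assumption.  A closed
connected surface is the dual complex of a simple normal-crossings
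anticanonical divisor on a compact complex threefold if and only if it
is orientable.  If the log canonical bundle is only required to be
torsion, and the boundary components are K\"ahler, the surfaces that
occur are exactly those of even Euler characteristic.

In higher dimensions we realize $G\times\Z$ as the fundamental group of
the dual complex of an anticanonical divisor, for every finitely
presented group $G$.  For projective pairs, Koll\'ar and Xu showed that
the fundamental group of a dual complex of dimension at least two has
finite profinite completion.

The threefolds are glued from toric threefolds with many disjoint
invariant lines.  The higher-dimensional examples come from a toroidal
quotient theorem for open cones that need not be convex.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Background and main results}

Let $X$ be a compact connected complex manifold and $D\subset X$ a
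reduced divisor with simple normal crossings.  A \emph{stratum} is a
connected component of an intersection of components of $D$.  The
\emph{dual complex} $\Delta(D)$ has one $k$-simplex for each stratum of
codimension $k+1$, with faces given by the strata containing it.  We call
$(X,D)$ a \emph{log Calabi--Yau pair} if the line bundle $K_X+D$ is
torsion, and an \emph{anticanonical pair} if it is trivial.

For algebraic pairs the dual complex is severely restricted.  When
$\dim\Delta(D)\geq2$, Koll\'ar--Xu prove that
$H^i(\Delta(D);\Q)=0$ for $0<i<\dim\Delta(D)$, and that
$\pi_1(\Delta(D))$ has finite profinite completion
\cite[Theorem~2]{KX}.  They ask whether $\Delta(D)$ is always a finite
quotient of a sphere \cite[Question~4]{KX}, and confirm this in low
dimensions; see \cite{Brown,MM} for later work.  Without the
Calabi--Yau condition every finitely presented group occurs \cite{KK}.

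The sphere-quotient picture does not extend to all compact complex
manifolds.  An Inoue--Hirzebruch surface has an anticanonical divisor
consisting of two disjoint cycles of rational curves \cite{Inoue}.
Higher-dimensional analogues, obtained from toric varieties by dividing
by free abelian groups, were constructed by Sankaran \cite{Sankaran} and
Battisti--Oeljeklaus \cite{BO}.  This raises the problem of what, if
anything, replaces the algebraic restrictions.  In the earlier examples
known to us, every component of the dual complex has virtually abelian
fundamental group.

We solve the problem for closed connected surfaces arising from
three-dimensional anticanonical pairs.  We also show that in higher
dimensions the fundamental group is arbitrary up to a factor $\Z$.
These results concern compact complex manifolds; they have no bearing on
the question of Koll\'ar and Xu for algebraic pairs.

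\subsection*{The threefolds}

\begin{theorem}[Dual surfaces of threefolds]\label{thm:surfaces}
Let $S$ be a closed connected surface.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a three-dimensional anticanonical pair $(X,D)$ with
$\Delta(D)$ homeomorphic to $S$ if and only if $S$ is orientable.
\item There is a three-dimensional log Calabi--Yau pair $(X,D)$ with
$\Delta(D)$ homeomorphic to $S$ and all components of $D$ K\"ahler if and
only if $\chi(S)$ is even.
\end{enumerate}
In both cases, if $\chi(S)=2-2g$, the pair can be chosen so that the
components of $D$ are rational surfaces, $\pi_1(X)$ is free of rank $g$,
and $\chi(X,\cO_X)=1-g$.
\end{theorem}

We glue along neighbourhoods of lines.  This operation is due to Kato
\cite{Kato}, and it also underlies Nori's Schottky manifolds \cite{Nori}.
To carry an anticanonical divisor through the gluing, we use lines that
are strata of a toric boundary.  Their stars in the fan must then be kept
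apart, although each star contains more than half of a great circle.  The
arrangement that achieves this consists of the wings of Drumm's crooked
planes \cite{Drumm}.

\subsection*{Fundamental groups}

\begin{theorem}[Prescribed fundamental group]\label{thm:groups}
For every finitely presented group $G$ there is an anticanonical pair
$(X,D)$ whose dual complex is connected, has dimension seven, and
satisfies
\[
 \pi_1(\Delta(D))\simeq G\times\Z .
\]
There are also anticanonical pairs with $\dim X=8$ whose dual complex is
the product of a circle with an $S^3$-bundle over a closed hyperbolic
three-manifold.
\end{theorem}

In particular, the fundamental group of the dual complex need not be
residually finite or have solvable word problem.  In the first assertion
the dimension of $X$ depends on $G$.

The construction replaces the half-plane underlying an Inoue--Hirzebruch
surface by the product of a Lorentz cone with its Galois conjugate vector
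space.  The group $G$ enters through the telescopic actions of
Panov--Petrunin \cite{PP}.  Toroidal quotients by nonabelian groups are
classical for convex cones \cite{AMRT,Tsuchihashi}, where they describe
neighbourhoods of cusps.  Here the support of the fan is not convex and
the quotient is compact.

\subsection*{Organization}

Section~\ref{sec:restrictions} proves the necessary conditions in
Theorem~\ref{thm:surfaces}, and Section~\ref{sec:threefolds} constructs
the threefolds.  Section~\ref{sec:cones} proves the toroidal quotient
theorem.  Section~\ref{sec:groups} applies it to an arithmetic cone and
proves Theorem~\ref{thm:groups}.  Section~\ref{sec:extensions} extends
the gluing construction to every dimension congruent to three modulo
four.  We use the notation of \cite{CLS} for toric varieties.

\section{Restrictions on the dual surface}\label{sec:restrictions}

In this section $(X,D)$ is a three-dimensional log Calabi--Yau pair, and
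$S=\Delta(D)$ is a closed connected surface.

\begin{lemma}[Orientability]\label{lem:orientable}
If $K_X+D$ is trivial, then $S$ is orientable.
\end{lemma}

\begin{proof}
Let $\omega$ be a nowhere vanishing section of $K_X+D$.  Its iterated
residue at a triple point is a nonzero complex number, alternating in the
order of the three branches.  These numbers define a nonzero simplicial
two-chain on $S$.  The double residue of $\omega$ on a double curve is a
meromorphic one-form whose poles are the triple points on that curve.
The residue theorem says that the chain is a cycle.  Hence
$H_2(S;\C)\neq0$.
\end{proof}

\begin{lemma}[Parity]\label{lem:parity}
If all components of $D$ are K\"ahler, then they are rational and
\[
 \chi(S)=2\chi(X,\cO_X).
\]
\end{lemma}

\begin{proof}
Each edge of $S$ lies in two triangles, so each double curve $C$ contains
two triple points.  Adjunction gives $\deg K_C+2=0$, and $C$ is rational.

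Let $E$ be a component of $D$, and let $C_E\neq0$ be the sum of the
double curves in $E$.  Then $K_E+C_E$ is torsion, so $K_E$ has negative
degree with respect to a K\"ahler class.  By the classification of
surfaces, $E$ is rational or birationally ruled over a curve of positive
genus.  In the second case $C_E$ lies in fibres of the ruling.  A general
fibre $f$ then has $(K_E+C_E)\cdot f=-2$, which is impossible.

Every stratum therefore has holomorphic Euler characteristic one.  The
resolution of $\cO_D$ by the structure sheaves of the strata gives
$\chi(D,\cO_D)=\chi(S)$.  The bundles $\cO_X(-D)$ and $K_X$ have the same
rational Chern class.  Riemann--Roch and Serre duality now give
\[
 \chi(D,\cO_D)=\chi(X,\cO_X)-\chi(X,K_X)=2\chi(X,\cO_X).\qedhere
\]
\end{proof}

\section{Threefolds with prescribed dual surface}\label{sec:threefolds}

Fix $g\geq1$.  We construct a toric threefold with $2g$ disjoint
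invariant lines and then join their neighbourhoods in pairs.

\subsection{Disjoint invariant lines}

Let $N$ be a lattice of rank three.  Suppose that $u_0,u_1,u_2$ is a
basis of $N$ and that $u_0+u_1+u_2+u_3=0$.  The \emph{line fan} $Q$ with
these generators consists of the cones
\[
 \langle u_0,u_1,u_2\rangle,\qquad \langle u_0,u_1,u_3\rangle
\]
and their faces.  Its toric variety is
\[
 U_Q=\Pp^3\setminus\{x_2=x_3=0\},
\]
where $\{x_a=0\}$ is the divisor of $u_a$.  The function
\[
 \rho=\frac{|x_0|^2+|x_1|^2}{|x_2|^2+|x_3|^2}:U_Q\longrightarrow[0,\infty)
\]
is proper.  Its zero set is the line $L=\{x_0=x_1=0\}$, which is the
stratum of the cone $\langle u_0,u_1\rangle$.

\begin{lemma}[Packing of line fans]\label{lem:packing}
There is a smooth complete fan $\Sigma$ in $N_\R$ containing line fans
$Q_1,\dots,Q_{2g}$ such that, for $i\neq j$, the supports of $Q_i$ and
$Q_j$ meet only at the origin and no cone of $\Sigma$ contains both a ray
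of $Q_i$ and a ray of $Q_j$.
\end{lemma}

\begin{proof}
Identify $N$ with the integral polynomials in $t$ of degree at most two.
For $1\leq j\leq2g$ put $p_j=t-j$ and $q_j=(t-j)^2$, and consider the
closed half-plane
\[
 H_j=\R_{\geq0}\,p_j+\R q_j=\{f:f(j)=0,\ f'(j)\geq0\}.
\]
If $i\neq j$ and $f\in H_i\cap H_j$, then $f=c(t-i)(t-j)$ and
\[
 0\leq f'(i)f'(j)=-c^2(i-j)^2 .
\]
Thus $H_i\cap H_j=\{0\}$.  Choose pairwise disjoint open cones
$H_j^+\supset H_j\setminus\{0\}$ in $N_\R\setminus\{0\}$.

For a positive integer $\ell$, let $Q_j$ be the line fan with generators
\[
 u_0=p_j,\qquad u_1=p_j+q_j,\qquad u_2=1+\ell q_j,\qquad
 u_3=-1-2p_j-(\ell+1)q_j .
\]
These vectors sum to zero, and the first three form a basis because
$1,p_j,q_j$ do.  The two maximal cones of $Q_j$ are the cones over the
triangles with vertices $u_0,u_1,u_2/\ell$ and $u_0,u_1,u_3/\ell$.  As
$\ell\to\infty$, these triangles converge to
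\[
 \operatorname{conv}(p_j,\,p_j+q_j,\,q_j),\qquad
 \operatorname{conv}(p_j,\,p_j+q_j,\,-q_j).
\]
Both limits are compact subsets of $H_j\setminus\{0\}$.  Hence
$|Q_j|\setminus\{0\}\subset H_j^+$ for large $\ell$, and
$Q_1\cup\dots\cup Q_{2g}$ is a smooth fan.

Every finite rational fan is a subfan of a complete one \cite{Sumihiro}.
Every finite fan has a smooth refinement containing all of its smooth
cones \cite[Theorem~11.1.9]{CLS}.  This gives a smooth complete fan
containing all the $Q_j$.  Finally, star-subdivide each two-dimensional
cone whose rays belong to different $Q_j$ at the sum of its primitive
generators.  These subdivisions preserve smoothness, leave the $Q_j$
unchanged, and create no new cone of that kind.
\end{proof}

\subsection{The gluing}

Let $Y$ be the toric threefold of $\Sigma$ and $D_Y$ its toric boundary.
For a basis $z_1,z_2,z_3$ of characters, the form
\[
 \omega_Y=d\log z_1\wedge d\log z_2\wedge d\log z_3
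\]
trivializes $K_Y+D_Y$.  Write $U_j\subset Y$ for the open subvariety
defined by $Q_j$, and $L_j$, $\rho_j$ for its line and its proper
function.  The lines $L_j$ are pairwise disjoint, and the sublevel sets
of $\rho_j$ form a neighbourhood basis of $L_j$.  After multiplying the
coordinates $x_0,x_1$ on every $U_j$ by a large constant, we may assume
that the compact sets $\{\rho_j\leq2\}$ are pairwise disjoint.  On $U_j$
we have
\begin{equation}\label{eq:form}
 \omega_Y=\pm\, d\log\frac{x_1}{x_0}\wedge d\log\frac{x_2}{x_0}
 \wedge d\log\frac{x_3}{x_0}.
\end{equation}

Put $R_j=\{1/2<\rho_j<2\}$.  For $1\leq i\leq g$, let
$\psi_i:R_{2i-1}\to R_{2i}$ be one of the two biholomorphisms
\begin{equation}\label{eq:gluing}
 [x_0:x_1:x_2:x_3]\longmapsto[x_2:x_3:x_0:x_1],
 \qquad
 [x_0:x_1:x_2:x_3]\longmapsto[x_3:x_2:x_0:x_1].
\end{equation}
Both satisfy $\rho_{2i}\circ\psi_i=1/\rho_{2i-1}$, and both preserve
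$D_Y$.  The form \eqref{eq:form} is alternating under permutations of the
four coordinates.  Therefore
\[
 \psi_i^*\omega_Y=s_i\,\omega_Y,\qquad s_i\in\{\pm1\},
\]
and the two choices in \eqref{eq:gluing} give the two signs.  For
$s=(s_1,\dots,s_g)\in\{\pm1\}^g$, define
\[
 X_s=\Bigl(Y\setminus\bigcup_j\{\rho_j\leq1/2\}\Bigr)
 \Big/\bigl(y\sim\psi_i(y)\bigr),
\]
and let $D_s$ be the image of $D_Y$.

\begin{proposition}[The glued pair]\label{prop:pair}
The space $X_s$ is a compact connected complex threefold with free
fundamental group of rank $g$.  The divisor $D_s$ has simple normal
crossings and rational components.  The bundle $2(K_{X_s}+D_s)$ is
trivial, and $K_{X_s}+D_s$ is trivial if every $s_i=1$.
\end{proposition}

\begin{proof}
Put $Y^\circ=Y\setminus\bigcup_j\{\rho_j<1\}$.  Topologically, $X_s$ is
obtained from this compact manifold by identifying its $2g$ boundary
components in pairs.  It is therefore compact and Hausdorff.  The maps
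$\psi_i$ exchange the two sides of these hypersurfaces and provide
holomorphic charts across them.

The complete toric manifold $Y$ is simply connected.  So is $Y^\circ$,
since the lines have real codimension four.  Each boundary component is
the connected manifold $(S^3\times S^3)/S^1$.  Van Kampen's theorem shows
that $\pi_1(X_s)$ is free of rank $g$.

The pair $(X_s,D_s)$ is locally isomorphic to $(Y,D_Y)$.  The section
$\omega_Y^{\otimes2}$ descends to it, and so does $\omega_Y$ when all
signs are positive.

A component of $D_Y$ meets $U_j$ exactly when its ray belongs to $Q_j$.
Thus a component of $D_s$ is either an unchanged toric surface or is
glued from two components of $D_Y$ with rays in different line fans.  In
the second case the two components are disjoint in $Y$, by
Lemma~\ref{lem:packing}.  Hence $D_s$ has simple normal crossings.

It remains to identify the glued components.  Such a component joins a
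surface $E$ with ray $u_0$ or $u_1$ to a surface $E'$ with ray $u_2$ or
$u_3$.  The part removed from $E'$ is a round ball in a chart $\C^2$.
The fan of $E$ contains two of the three maximal cones of the fan of
$\Pp^2$, and so subdivides the third.  Thus $E$ is an iterated blow-up of
$\Pp^2$ over one point, and $E\cap Y^\circ$ is the corresponding blow-up
of a ball centred at that point.  By \eqref{eq:gluing}, this blown-up
ball replaces the ball removed from $E'$.  The glued surface is an
iterated blow-up of $E'$, hence rational.
\end{proof}

\subsection{The dual complex}

The complex $\Delta(D_Y)$ is the triangulated sphere of directions of
$\Sigma$.  Each $Q_j$ gives a closed quadrilateral in it, with boundary
cycle $u_0,u_2,u_1,u_3$ and diagonal $u_0u_1$.  These quadrilaterals are
pairwise disjoint.

\begin{proposition}[Handles in the dual complex]\label{prop:dual}
The complex $\Delta(D_s)$ is obtained from $\Delta(D_Y)$ by removing the
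interiors of the $2g$ quadrilaterals and identifying their boundaries in
pairs by the permutations \eqref{eq:gluing}.  It is a closed connected
surface of Euler characteristic $2-2g$.  It is orientable for
$s=(1,\dots,1)$ and nonorientable for $s=(-1,1,\dots,1)$.
\end{proposition}

\begin{proof}
Let $Y_\tau$ be the stratum of a nonzero cone $\tau\in\Sigma$.  It meets
$U_j$ if and only if $\tau\in Q_j$.  There are three cases.

If $\tau$ belongs to no $Q_j$, then $Y_\tau$ is unchanged.  If
$\tau\in Q_j$ contains both $u_0$ and $u_1$, then $Y_\tau\subset L_j$ is
removed.  The cones of this second kind are the interior cells of the
$j$th quadrilateral.

Otherwise $\tau$ is a cell of the boundary cycle of $Q_j$.  Then
$Y_\tau\setminus L_j$ is the complement of a proper analytic subset in a
connected manifold, so it is connected.  Rescaling $x_0,x_1$ retracts it
onto $Y_\tau\cap Y^\circ$, which is therefore connected.  Its boundary
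$Y_\tau\cap\{\rho_j=1\}$ is a three-sphere if $\tau$ is a ray and a
circle if $\tau$ is two-dimensional.  The gluing joins this piece to the
piece of the corresponding cone in the paired cycle, forming one stratum.

This lists all strata of $D_s$, and their inclusions are inherited from
$Y$.  The description of $\Delta(D_s)$ and its Euler characteristic
follow.

For $s=(1,\dots,1)$ the surface is orientable by
Proposition~\ref{prop:pair} and Lemma~\ref{lem:orientable}.  Changing
$s_1$ composes one identification with the reflection
$u_0\leftrightarrow u_1$ of a boundary cycle.  This reflection reverses
the orientation of the cycle.  Since the sphere with the quadrilaterals
removed is connected, the new surface is nonorientable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Necessity is given by Lemmas~\ref{lem:orientable} and \ref{lem:parity}.
The sphere is realized by $\Pp^3$ with its coordinate planes.  Every
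other closed connected surface of even Euler characteristic has
$\chi=2-2g$ with $g\geq1$, and is realized by
Propositions~\ref{prop:pair} and \ref{prop:dual}.  The pair is
anticanonical in the orientable case.  Lemma~\ref{lem:parity} gives
$\chi(X,\cO_X)=1-g$.
\end{proof}

\begin{remark}
A connected double cover of $X_s$ has odd first Betti number $2g-1$.
Hence $X_s$ is not bimeromorphic to a K\"ahler manifold.
\end{remark}

\section{Toroidal quotients of open cones}\label{sec:cones}

Let $\Lambda$ be a lattice of rank $n$, and let $U\subset\Lambda_\R$ be a
connected open set stable under positive scalars.  Let
$\Gamma\subset SL(\Lambda)$ preserve $U$.  Let $h:U\to[0,\infty)$ be a
nonzero continuous $\Gamma$-invariant function, homogeneous of positive
degree.  We assume:
\begin{equation}\label{eq:hypothesis}
 \text{$\Gamma$ acts properly discontinuously on $U$, and
 $\{h\leq1\}/\Gamma$ is compact.}
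\end{equation}
Put
\[
 U^*=\{h>0\},\qquad \Omega=U^*/\R_{>0}\simeq\{h=1\}.
\]
Then $\Gamma$ acts properly discontinuously and cocompactly on $\Omega$.
Let $\Gamma_1\subset\Gamma$ be the kernel of reduction modulo three.  It
is normal of finite index, and it is torsion-free by Minkowski's lemma.

\begin{theorem}[Toroidal quotient of an open cone]\label{thm:cone}
Under \eqref{eq:hypothesis} there is an anticanonical pair $(X,D)$ with
$\Delta(D)$ homeomorphic to $\Omega/\Gamma$.  If $\Gamma$ is
torsion-free, one can take $\dim X=n$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{An invariant fan}

For a convex cone, an invariant fan is usually obtained from a convex
hull of lattice points.  We use instead a piecewise linear embedding of
$U^*/\Gamma_1$.

\begin{lemma}[Invariant smooth fan]\label{lem:fan}
There is a smooth $\Gamma$-invariant fan $\Sigma$ with support
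$U^*\cup\{0\}$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Sigma$ is finite modulo $\Gamma$ and locally finite in $U^*$;
\item no cone of $\Sigma$ contains two distinct points of one
$\Gamma$-orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The embedding.}
The group $\Gamma_1$ acts freely and properly on $\Omega$.  Hence every
point of $U^*$ is interior to a rational simplicial cone $\kappa$ with
\[
 \kappa\setminus\{0\}\subset U^*,\qquad
 \gamma\kappa\cap\kappa=\{0\}\quad(1\neq\gamma\in\Gamma_1).
\]
Choose a $\Gamma$-invariant family of such cones, finite modulo
$\Gamma_1$, whose interiors cover $U^*$.  It is locally finite in $U^*$.
For $\kappa$ in this family, let $\lambda_{\kappa,1},\dots,
\lambda_{\kappa,n}$ be the primitive inward linear forms defining its
facets, and put $b_\kappa=\min_a\lambda_{\kappa,a}$.  Since
$\Omega/\Gamma_1$ is compact, there is an integer $m$ such that every
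$x\in U^*$ lies in some $\kappa$ with
\begin{equation}\label{eq:core}
 \max_a\lambda_{\kappa,a}(x)<m\,b_\kappa(x).
\end{equation}

The functions $b_\kappa$ and $\min(\lambda_{\kappa,a},m\,b_\kappa)$ on
$\kappa$ vanish on its boundary.  Extend them by zero, and sum each over
its $\Gamma_1$-translates.  This gives finitely many
$\Gamma_1$-invariant functions, which are permuted by $\Gamma$.  They
define a continuous, homogeneous, rational piecewise linear map
\[
 F:U^*\longrightarrow\R^r\setminus\{0\}.
\]

Suppose $F(x)=F(y)$, and choose $\kappa\ni x$ satisfying \eqref{eq:core}.
After translating $y$ by $\Gamma_1$, we have $y\in\kappa$ and
$b_\kappa(y)=b_\kappa(x)>0$.  For each $a$,
\[
 \min\bigl(\lambda_{\kappa,a}(y),m\,b_\kappa(y)\bigr)
 =\lambda_{\kappa,a}(x)<m\,b_\kappa(y).
\]
Thus $\lambda_{\kappa,a}(y)=\lambda_{\kappa,a}(x)$ for all $a$, and $y=x$.
So $F$ is injective on $U^*/\Gamma_1$.  By homogeneity and compactness of
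$\Omega/\Gamma_1$, it identifies $U^*/\Gamma_1$ homeomorphically with
$F(U^*)$.  In particular, $F$ is a covering of its image.

\emph{A polyhedral fan.}
Choose finitely many strongly convex rational polyhedral cones $\pi$, on
each of which $F$ is linear and injective, whose $\Gamma_1$-translates
have union $U^*\cup\{0\}$.  Choose a finite arrangement of rational
linear hyperplanes in $\R^r$ such that every $F(\pi)$ is a union of cones
of the arrangement.  Include the coordinate hyperplanes, and make the
arrangement invariant under coordinate permutations.

Let $\tau$ be a nonzero cone of the arrangement contained in
$F(U^*)\cup\{0\}$.  It lies in some $F(\pi)$, and $\tau\setminus\{0\}$ is
convex.  Its lifts under the covering $F$ are therefore the
$\Gamma_1$-translates of the rational cone $(F|_\pi)^{-1}(\tau)$.  Faces
of lifts are lifts, and the relative interiors of all lifts partition
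$U^*$.  The intersection of two lifts is thus a convex union of common
faces, hence a common face.  The lifts and the origin form a
$\Gamma$-invariant fan.  It is finite modulo $\Gamma$, and it is locally
finite in $U^*$ by properness.

\emph{Refinement.}
Take the barycentric subdivision, using as barycentre of a cone the sum
of its primitive ray generators.  Label each new ray by the dimension of
the cone from which it comes.  The labels are $\Gamma$-invariant, and the
rays of any one cone have distinct labels.  If $x$ and $\gamma x$ lie in
one cone, the smallest faces containing them have the same labels.  These
faces coincide, and $\gamma$ fixes their primitive generators.  So
$\gamma x=x$.  This proves (b), which persists under subdivision.

If the fan is not smooth, take a maximal cone of greatest multiplicity
and a nonzero primitive lattice point in its half-open fundamental
parallelepiped.  Star subdivision at this point replaces each maximal
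cone containing it by cones of smaller multiplicity
\cite[Section~11.1]{CLS}.  By (b), the subdivisions at all points of its
$\Gamma$-orbit can be performed simultaneously.  Either the greatest
multiplicity or the number of orbits attaining it decreases.  After
finitely many steps the fan is smooth.
\end{proof}

\subsection{Properness and compactness}

Let $Y_\Sigma$ be the separated complex manifold, not of finite type in
general, associated with $\Sigma$.  Write $T=\Lambda\otimes\C^*$ for its
torus and $\widetilde D=Y_\Sigma\setminus T$ for its boundary.  The map
\[
 \trop=-\log|\cdot|:T\longrightarrow\Lambda_\R
\]
is proper and $\Gamma$-equivariant.  Put
\[
 \widetilde X=\trop^{-1}(U)\cup\widetilde D .
\]
Define $\bar h:\widetilde X\to[0,\infty]$ by $\bar h=h\circ\trop$ on
$\trop^{-1}(U)$ and $\bar h=\infty$ on $\widetilde D$.

For compactness we use pieces of the closed unit polydiscs in the toric
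charts.  The same device is used for periodic fans by Yang
\cite[Sections~4.2 and~7.4]{Yang}.

\begin{proposition}[The action on the partial compactification]
\label{prop:proper}
The set $\widetilde X$ is open and connected in $Y_\Sigma$.  The action
of $\Gamma$ on $\widetilde X$ is properly discontinuous and cocompact.
\end{proposition}

\begin{proof}
Let $p\in\widetilde D$ lie in the orbit of
$\tau=\langle u_1,\dots,u_k\rangle$, where $u_1,\dots,u_n$ is a basis of
$\Lambda$ and $k\geq1$.  In the chart $\C^k\times(\C^*)^{n-k}$ of $\tau$,
\[
 \trop(z)=-\sum_{a=1}^n\log|z_a|\,u_a .
\]
Consider the neighbourhoods of $p$ given by
\[
 B_R=\bigl\{|z_a|<e^{-R}\ (a\leq k),\quad
 \bigl|\log|z_a/z_a(p)|\bigr|<1\ (a>k)\bigr\}.
\]
On $B_R\cap T$, the vector $\trop(z)$ is the sum of a uniformly bounded
vector and an element of $\tau$ whose $k$ coefficients exceed $R$.  The
directions of $\tau$ form a compact subset of $\Omega$; fix a compact
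neighbourhood of it in $\Omega$.  For large $R$, the direction of
$\trop(z)$ lies in this neighbourhood, and its norm tends uniformly to
infinity with $R$.  It follows that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $B_R\subset\widetilde X$ for large $R$, so $\widetilde X$ is open;
\item $\bar h$ is continuous at $p$;
\item for large $R$, $\trop(B_R\cap T)$ meets only finitely many cones of
$\Sigma$.
\end{enumerate}
The set $\widetilde X$ is connected because $\trop^{-1}(U)$ is connected
and dense in it.

For a maximal cone $\sigma$, let $P_\sigma$ be the closure in $Y_\Sigma$
of
\[
 \bigl\{z\in T:\trop(z)\in\sigma\setminus\{0\},\ h(\trop(z))\geq1\bigr\}.
\]
This set lies in the closed unit polydisc of the chart of $\sigma$, so
$P_\sigma$ is compact.  The set is closed in $T$, so
$P_\sigma\subset\{\bar h\geq1\}\subset\widetilde X$.  Clearly
$\gamma P_\sigma=P_{\gamma\sigma}$.

The family $(P_\sigma)$ is locally finite in $\widetilde X$.  At boundary
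points this follows from (3), since an open set meeting $P_\sigma$ meets
it in $T$.  At torus points with $\bar h\geq1$ it follows from
Lemma~\ref{lem:fan}(a).  The open set $\{\bar h<1\}$ meets no $P_\sigma$.
The union of the $P_\sigma$ is therefore closed in $\widetilde X$.  It
contains every torus point with $\bar h\geq1$, and by (2) every boundary
point is a limit of such points.  Hence
\[
 \{\bar h\geq1\}=\bigcup_\sigma P_\sigma .
\]
There are finitely many orbits of cones, so $\Gamma$ acts cocompactly on
this set.

Let $K\subset\{\bar h\geq1\}$ be compact, and let $I$ be the finite set
of cones $\sigma$ with $P_\sigma\cap K\neq\varnothing$.  If
$\gamma K\cap K\neq\varnothing$, then $\gamma\sigma\in I$ for some
$\sigma\in I$.  The stabilizer of a maximal cone is finite, so only
finitely many $\gamma$ occur.  The action on $\{\bar h\geq1\}$ is proper.

On $\{\bar h\leq1\}=\trop^{-1}\{h\leq1\}$ the action is proper and
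cocompact, by \eqref{eq:hypothesis} and properness of $\trop$.  These two
closed invariant sets cover $\widetilde X$, which proves the proposition.
\end{proof}

\subsection{The quotient pair}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
If $\Gamma$ is torsion-free, let $A$ be a point.  Otherwise we choose a
complex torus $A$ on which $\Gamma/\Gamma_1$ acts freely and preserves a
holomorphic volume form.

Such a torus exists.  By Auslander--Kuranishi \cite{AK}, every finite
group is the holonomy group of a closed flat manifold.  It therefore acts
freely on a real torus $\R^d/\Z^d$ by affine maps
$x\mapsto M_\gamma x+c_\gamma$, with $M_\gamma\in GL_d(\Z)$.  The same
formula defines a free holomorphic action on $A_0=\C^d/\Z[i]^d$.  Since
$\det M_\gamma=\pm1$, the diagonal action on $A=A_0\times A_0$ preserves
the volume form.

Set
\[
 X=(\widetilde X\times A)/\Gamma,\qquad
 D=(\widetilde D\times A)/\Gamma .
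\]
By Proposition~\ref{prop:proper} the action is proper and cocompact.  Its
stabilizers are finite, so the choice of $A$ makes them trivial.  Thus
$X$ is a compact connected complex manifold.  The form
$d\log z_1\wedge\dots\wedge d\log z_n$ trivializes
$K_{\widetilde X}+\widetilde D$ and is invariant under $SL(\Lambda)$.
Its product with the volume form of $A$ trivializes $K_X+D$.

The components of $D$ correspond to the $\Gamma$-orbits of rays.  The
local branches at a point correspond to the rays of one cone.  By
Lemma~\ref{lem:fan}(b) these rays lie in distinct orbits, so $D$ has
simple normal crossings.

Fix some components of $D$.  The preimage of their intersection is the
union of the sets $Y_\tau\times A$, where $Y_\tau$ is the orbit closure
of a cone $\tau$ having one ray in each of the given orbits and no other
rays.  Two different such cones cannot be faces of a common cone, again
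by (b).  The union is therefore disjoint.  Hence the strata of $D$
correspond to the $\Gamma$-orbits of nonzero cones, compatibly with
inclusions.  By (a) and (b), the simplices of these orbits form a finite
cell decomposition of $\Omega/\Gamma$.  Thus
$\Delta(D)\simeq\Omega/\Gamma$.
\end{proof}

\section{Dual complexes with prescribed fundamental group}\label{sec:groups}

\subsection{The arithmetic cone}

Put $\varphi=(1+\sqrt5)/2$ and $\Lambda=\Z[\varphi]^4$.  Give $\Lambda$
the symmetric $\Z[\varphi]$-bilinear form with matrix
\[
 B=\begin{pmatrix}
 2&-\varphi&0&0\\
 -\varphi&2&-1&0\\
 0&-1&2&-1\\
 0&0&-1&1
 \end{pmatrix}.
\]
The two real embeddings of $\Q(\sqrt5)$ give $\Lambda_\R=V\oplus V'$,
with the form $B$ on $V$ and its conjugate $B'$ on $V'$.  The leading
principal minors of $B$ are
\[
 2,\qquad 3-\varphi,\qquad 4-2\varphi,\qquad 1-\varphi .
\]
Hence $B$ has signature $(3,1)$ and $B'$ is positive definite.  Let $C$
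be one component of $\{v\in V:B(v,v)<0\}$.  For $v\in C$ and $v'\in V'$
put $|v|=\sqrt{-B(v,v)}$ and $|v'|=\sqrt{B'(v',v')}$.  The level sets
$|v|=1$ and $|v'|=1$ are $\Hh^3$ and $S^3$.

The reflections in the four basis vectors preserve $\Lambda$ and $C$.
They generate the cocompact hyperbolic Coxeter group $W=[5,3,4]$, the
symmetry group of the tiling of $\Hh^3$ by right-angled dodecahedra.  Let
$\varepsilon$ be multiplication by $\varphi^2$.  It commutes with $W$,
and it acts by $\varphi^2$ on $V$ and by $\varphi^{-2}$ on $V'$.

For a subgroup $W'\subset W$ of finite index, put
\begin{equation}\label{eq:data}
 \Gamma=W'\times\langle\varepsilon\rangle,\qquad
 U=C\times V',\qquad h(v,v')=|v|\,|v'| .
\end{equation}

\begin{lemma}[The space of directions]\label{lem:data}
The data \eqref{eq:data} satisfy the hypotheses of
Theorem~\ref{thm:cone} with $n=8$, and
\[
 \Omega/\Gamma\simeq\bigl((\Hh^3\times S^3)/W'\bigr)\times S^1 .
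\]
\end{lemma}

\begin{proof}
The determinant over $\Z$ of a $\Z[\varphi]$-linear map is the norm of
its determinant over $\Z[\varphi]$.  The numbers $\pm1$ and $\varphi^8$
have norm one, so $\Gamma\subset SL(\Lambda)$.  The function $h$ is
invariant and homogeneous of degree two.

The group $\Gamma$ acts properly and cocompactly on
$C\simeq\Hh^3\times\R_{>0}$, hence properly on $U$.  The set
$\{h\leq1\}$ is a bundle of closed balls over $C$, so its quotient is
compact.  Finally, the map
\[
 (v,v')\longmapsto
 \Bigl(\frac{v}{|v|},\ \frac{v'}{|v'|},\ \log\frac{|v|}{|v'|}\Bigr)
\]
identifies $\Omega$ with $\Hh^3\times S^3\times\R$.  The group $W'$ acts
on the first two factors, and $\varepsilon$ translates the third by
$4\log\varphi$.
\end{proof}

\subsection{The fundamental group}

We use two published results.  Panov--Petrunin \cite{PP} prove that the
reflection group of the right-angled dodecahedron is \emph{telescopic}:
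for every finitely presented group $G$ it has a subgroup $W'$ of finite
index such that the underlying space of $\Hh^3/W'$ has fundamental group
$G$.  This reflection group has index $120$ in $W$.

Armstrong \cite{Armstrong} computes the fundamental group of the orbit
space of a properly discontinuous action on a simply connected, locally
compact metric space.  It is the acting group modulo the subgroup
generated by the elements that have fixed points.

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Given $G$, choose $W'\subset W$ of finite index with
$\pi_1(\Hh^3/W')\simeq G$.

Suppose that $w\in W'$ fixes a point of $\Hh^3$.  Then $\det(w-I)=0$ in
$\Z[\varphi]$, so $w$ also has eigenvalue one on $V'$ and fixes a point
of $S^3$.  Thus an element of $W'$ has a fixed point on $\Hh^3\times S^3$
if and only if it has one on $\Hh^3$.  Both spaces are simply connected,
so Armstrong's theorem gives
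\[
 \pi_1\bigl((\Hh^3\times S^3)/W'\bigr)\simeq\pi_1(\Hh^3/W')\simeq G .
\]
By Theorem~\ref{thm:cone} and Lemma~\ref{lem:data}, there is an
anticanonical pair whose dual complex is connected, seven-dimensional,
and has fundamental group $G\times\Z$.

For the second assertion, take instead a torsion-free subgroup $W'$ of
finite index.  Then $\Gamma$ is torsion-free and $\dim X=8$.  The space
$(\Hh^3\times S^3)/W'$ is an $S^3$-bundle over the closed hyperbolic
manifold $\Hh^3/W'$.
\end{proof}

\section{Extensions}\label{sec:extensions}

The gluing construction also works with linear subspaces of middle
dimension in place of lines.  The parity condition below is the one that
appears for proper affine actions in the work of Abels--Margulis--Soifer
\cite{AMS}.

\begin{proposition}[Handles in higher dimensions]
For every $n\equiv3\pmod4$ and $g\geq1$ there is an $n$-dimensional
anticanonical pair whose dual complex is homeomorphic to the connected
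sum of $g$ copies of $S^1\times S^{n-2}$.
\end{proposition}

\begin{proof}
Write $n=2k+1$ with $k$ odd.  Give $\Pp^n$ coordinates $[x:y]$ with
$x,y\in\C^{k+1}$, and denote the corresponding rays by $u_0,\dots,u_k$
and $w_0,\dots,w_k$.  Let $Q$ be the fan of $\Pp^n\setminus\{y=0\}$.  Its
maximal cones contain all the $u_a$ and all but one of the $w_a$.

Let $N$ be the lattice of integral polynomials of degree at most $2k$.
For $1\leq j\leq2g$, let $H_j\subset N_\R$ consist of the polynomials
that vanish to order at least $k$ at $j$ and satisfy $f^{(k)}(j)\geq0$.
For $i\neq j$, an element of $H_i\cap H_j$ has the form
$c(t-i)^k(t-j)^k$, with $c(i-j)^k\geq0$ and $c(j-i)^k\geq0$.  Since $k$
is odd, $c=0$.

Define a copy $Q_j$ of $Q$ by $u_0=(t-j)^k$ and
\[
 u_a=(t-j)^k+(t-j)^{k+a},\qquad
 w_a=(t-j)^{a-1}+\ell(t-j)^{k+a}\qquad(1\leq a\leq k).
\]
These $2k+1$ vectors form a basis of $N$; let $w_0$ be minus their sum.
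As $\ell\to\infty$, the vectors $w_a/\ell$ converge to vectors in the
boundary of the half-space $H_j$, any $k$ of which are independent.  The
$u_a$ lie in its relative interior.  The simplices spanning the maximal
cones therefore converge to compact subsets of $H_j\setminus\{0\}$.  As
in Lemma~\ref{lem:packing}, for large $\ell$ the $Q_j$ lie in a smooth
complete fan in which no cone contains rays of two of them.

Put $\rho=|x|^2/|y|^2$ and glue as before by $[x:y]\mapsto[y:x]$.  Compose
with a transposition of two $x$-coordinates where necessary, so that the
logarithmic volume form is preserved.  This gives an anticanonical pair.
A stratum whose cone contains all the $u_a$ is removed.  The stratum of
any other nonzero cone of $Q_j$ stays connected, and meets $\{\rho=1\}$
in a connected set $(S^{2a-1}\times S^{2b-1})/S^1$ with $a,b\geq1$.

The argument of Proposition~\ref{prop:dual} now shows that the dual
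complex is $S^{n-1}$ with the interiors of $2g$ disjoint piecewise linear
balls removed and their boundaries identified in pairs.  It is orientable
by the residue argument of Lemma~\ref{lem:orientable}, and is therefore
the stated connected sum.
\end{proof}

\paragraph{Further questions.}
We have not removed the factor $\Z$ in Theorem~\ref{thm:groups}.  We do
not know whether a connected dual complex with $b_1=0$ can have infinite
fundamental group.  In Theorem~\ref{thm:surfaces}(ii), we do not know
whether odd Euler characteristic can occur when some boundary components
are non-K\"ahler.

\end{document}
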